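\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
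\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Stability of iterated syzygy bundles]{Stability of iterated syzygy bundles of Ulrich bundles and isomorphisms of moduli spaces on Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a stable Ulrich bundle on a Del Pezzo surface of degree at least four. We show that all its iterated syzygy bundles $\Sy_p(\E)$ are slope--stable, and that $\Sy_p$ extends to an isomorphism of projective moduli spaces. This strengthens a conditional birationality theorem of Bangere, Mukherjee and Raychaudhury. We also prove slope--stability for all $p$, and obtain open immersions of moduli spaces, on K3 surfaces and on Fano varieties of coindex two or three that are cut out by quadrics. Finally, we show that even semistability fails on some Koszul varieties, including arithmetically Gorenstein ones.
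\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^N$ be a smooth projective variety of dimension $n$, degree $d$ and sectional genus $g$, with hyperplane class $H$. A vector bundle $\E$ on $X$ is {\it Ulrich} if $H^\bullet(\E(-iH))=0$ for $1\leq i\leq n$ (see \cite{ES}). Such a bundle is globally generated. Every globally generated sheaf $\F$ has a {\it syzygy sheaf} $M_\F$, given by
\begin{equation}\label{def}
0\to M_\F\to H^0(\F)\otimes\OO_X\to\F\to 0.
\end{equation}
We write $\Phi(\F):=M_\F(H)$. The {\it iterated syzygy sheaf} $\Sy_p(\F):=\Phi^{p+1}(\F)$ exists as long as the preceding ones are globally generated. If the coordinate ring of $X$ is Cohen--Macaulay and Koszul, then all $\Sy_p(\E)$ exist. Up to twist, they are the kernels in the minimal free resolution of $\E$ over that ring.

\noindent{\bf Background.} Let $\E$ be a stable Ulrich bundle on a Del Pezzo surface of degree $3\leq d\leq 8$, and take $p=0$ if $d=3$. Bangere, Mukherjee and Raychaudhury \cite[Theorem 1.1]{BMR} proved that $\Sy_p(\E)$ is simple and slope--semistable. They also proved that the moduli spaces of slope--stable bundles with the Chern characters of $\E$ and of $\Sy_p(\E)$ are birational, provided that the second one is non--empty, and they verified this proviso for $d=3$. Their semistability result extends to arithmetically Cohen--Macaulay varieties with $2$--regular structure sheaf and $d\geq 2g+2$ \cite[Theorem 3.19]{BMR}. They asked whether $M_\E$ is always slope--stable.

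Subsequent work has concentrated on the first syzygy bundle. Mir\'o-Roig \cite{Mir} proved that $M_\E$ is semistable on K3 surfaces and on Fano varieties of index at least $n-2$. Mondal \cite{Mon} treated $M_{\E(mH)}$ for large $m$. Fantechi and Mir\'o-Roig \cite{FM} studied the induced embeddings of moduli spaces of simple sheaves. The semistability results rest on Butler's theorem \cite{But} for bundles of slope at least $2g$ on a curve.

\noindent{\bf Objective.} We first determine the map $\Sy_p$ completely on Del Pezzo surfaces. We then ask whether $\Sy_p(\E)$ is slope--stable for every $p$ and every stable Ulrich bundle on a Koszul variety. We prove this for varieties with canonical curve sections. On these $\Sy_0(\E)$ already has slope less than $2g-2$, so Butler's theorem cannot be iterated. In general the answer turns out to be negative.

\noindent{\bf Main results.} Let $\M_H(\bv)$ be the moduli space of slope--stable vector bundles with Chern character $\bv$. Let $\M^{ss}_H(\bv)$ be the projective moduli space of Gieseker--semistable sheaves.

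\begin{theorem}\label{main}
Let $X\subseteq\PP^d$ be an anticanonically embedded Del Pezzo surface of degree $3\leq d\leq 9$, and let $\E$ be an Ulrich bundle on $X$. Let $p\geq0$ be arbitrary if $d\geq4$, and let $p=0$ if $d=3$. Denote by $\bv$ and $\bv_p$ the Chern characters of $\E$ and $\Sy_p(\E)$.
\begin{itemize}
\item[(1)] The sheaf $\Sy_p(\F)$ exists for every Gieseker--semistable sheaf $\F$ of class $\bv$. The functor $\Sy_p$ is an isomorphism between the stacks of Gieseker--semistable sheaves of classes $\bv$ and $\bv_p$. In particular,
$$\M_H^{ss}(\bv)\cong\M_H^{ss}(\bv_p).$$
\item[(2)] Each $\Sy_p(\F)$ is locally free. It is slope--stable if and only if $\F$ is Gieseker--stable.
\item[(3)] If $\E$ is stable, then $\Sy_p(\E)$ is slope--stable, $\M_H(\bv_p)$ is non--empty, smooth and irreducible, and $\Sy_p:\M_H(\bv)\to\M_H(\bv_p)$ is an open immersion with dense image.
\end{itemize}
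\end{theorem}

The immersion in (3) need not be surjective (Remark \ref{notonto}). The theorem sharpens both applications given in \cite{BMR}.

\begin{corollary}\label{maincor}
In the situation of Theorem \ref{main}, every Gieseker--semistable sheaf $\G$ of class $\bv_p$ satisfies $H^\bullet(\G(-H))=0$. If $\E$ is one of the rank two bundles in \cite[Theorem 1.3]{BMR}, then $\M_H(\bv_p)$ is non--empty and rational for every $p\geq0$, and not only for $p\gg0$.
\end{corollary}

Our second theorem holds in every dimension.

\begin{theorem}\label{main2}
Let $X$ be embedded by the complete linear system $|H|$, with $H^1(\OO_X)=0$ if $n\geq2$. Assume one of the following:
\begin{itemize}
\item[(A)] $g\geq1$ and $d\geq2g+2$;
\item[(B)] $K_X=-(n-2)H$ and $X$ is cut out by quadrics.
\end{itemize}
Then for every Ulrich bundle $\E$ and every $p\geq0$, the bundle $\Sy_p(\E)$ exists and is slope--semistable. It is slope--stable if and only if $\E$ is stable.
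\end{theorem}

Case (B) includes all K3 surfaces and all anticanonically embedded Fano threefolds that are cut out by quadrics. There is no condition on the Picard group.

\begin{corollary}\label{maincor2}
Let $n\geq2$. Assume that $X$ is as in case (B), or is a Del Pezzo variety of degree $d\geq4$. Then for every $p\geq 0$, $\Sy_p$ is an open immersion of the moduli space of stable Ulrich bundles into the moduli space of slope--stable bundles. If $X$ is a K3 surface and $\E$ is a stable Ulrich bundle, then $\M_H(\bv)$ and $\M_H(\bv_p)$ are non--empty, smooth, irreducible and birational to each other.
\end{corollary}

The Koszul property cannot replace (A) or (B), and the coefficient $2$ in (A) is optimal even among Koszul varieties.

\begin{theorem}\label{main3}
The following examples exist, all with Cohen--Macaulay Koszul coordinate ring.
\begin{itemize}
\item[(1)] For every $\varepsilon>0$ and $1\leq n\leq4$, a smooth $n$--fold with $2$--regular structure sheaf and $d>(2-\varepsilon)g$, carrying an Ulrich line bundle $\E$ such that no $\Sy_p(\E)$ with $p\geq1$ is slope--semistable.
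\item[(2)] A smooth arithmetically Gorenstein curve on which $\Sy_1(\E)$ fails to be semistable for every Ulrich bundle $\E$.
\end{itemize}
\end{theorem}

Our proofs factor $\Phi$ into the two involutions $\F\mapsto M_\F^*$ and $\F\mapsto\F^*(H)$. Polishchuk and Rains \cite{PR} use the same pair for exceptional bundles on Del Pezzo surfaces. Mutations were used to compare moduli spaces by Yoshioka \cite{Yos}, and on $\PP^2$ Theorem \ref{main} is close to Dr\'ezet's description of the moduli spaces of height zero \cite{Dre}. On curves we use Butler's construction \cite{But}. Case (B) also needs a Clifford type bound in the spirit of Mercat \cite{Mer}. We prove it by descent, using the pencil from Green and Lazarsfeld's proof of Petri's theorem \cite{GL}.

\noindent{\bf Organization.} Section \ref{s2} contains general facts about $M_\F$. Theorems \ref{main2} and \ref{main3} are proved in Section \ref{s3}. The statements on moduli spaces are proved in Section \ref{s4}.

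\noindent{\bf Notation and conventions.} The ground field is $\mathbb{C}$, and all embeddings are linearly normal. We put $\deg\F=c_1(\F)\cdot H^{n-1}$ and $\mu(\F)=\deg\F/\rk\F$. The largest and smallest Harder--Narasimhan slopes are $\mu^+$ and $\mu^-$. Without a prefix, (semi)stability is meant in the sense of Gieseker.

We use the following facts from \cite[Lemma 2.4, Theorem 2.9]{CH}. An Ulrich bundle $\E$ is semistable, has slope $d+g-1$ and $h^0(\E)=d\rk\E$, and restricts to an Ulrich bundle on smooth hyperplane sections. If it is stable then it is slope--stable. Otherwise it has an Ulrich subbundle of smaller rank.

\section{Subsheaves and deformations of \texorpdfstring{$M_\F$}{the syzygy sheaf}}\label{s2}

Let $\F$ be a globally generated, torsion--free, slope--semistable sheaf of positive slope. Let $\N\subseteq M_\F$ be a non--zero saturated subsheaf with $\mu(\N)=\mu^+(M_\F)$. Following Butler, let $V\subseteq H^0(\F)$ be the smallest subspace with $\N\subseteq V\otimes\OO_X$, and define the {\it sheaf $\Q$ attached to $\N$} by
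\begin{equation}\label{Q}
0\to\N\to V\otimes\OO_X\to\Q\to0.
\end{equation}
Evaluation induces a non--zero map $\Q\to\F$.

\begin{lemma}\label{butler}
The following statements hold.
\begin{itemize}
\item[(1)] $\Q$ is torsion--free and $\Hom(\Q,\OO_X)=0$.
\item[(2)] The kernel of $\Q\to\F$ has no subsheaf of positive slope. In particular $\mu^+(\Q)\leq\mu(\F)$.
\item[(3)] Let $n\geq2$ and $\mu(\N)>-d$, and let $C$ be a general curve section. Assume that $n=2$ or that $M_\F|_C$ is semistable. Then no proper subspace $V'\subset V$ satisfies $\N|_C\subseteq V'\otimes\OO_C$. Equivalently, $\Hom(\Q|_C,\OO_C)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The sheaf $\Q$ embeds in $(H^0(\F)\otimes\OO_X)/\N$. This is an extension of $\F$ by $M_\F/\N$, hence torsion--free. A map $\Q\to\OO_X$ is a form $\xi\in V^*$ that vanishes on $\N$, so it is zero by the choice of $V$.

(2) The kernel embeds in $M_\F/\N$. Every non--zero subsheaf of $M_\F/\N$ has slope at most $\mu(\N)\leq0$.

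(3) Let $X=X_n\supset\dots\supset X_1=C$ be general linear sections. Then $\N|_{X_i}$ is slope--semistable for $i\geq2$. For $n=2$ this holds by the choice of $\N$. In the other case it holds because $\N|_C$ is a subbundle of $M_\F|_C$ of the same slope, hence semistable.

Suppose that $0\neq\xi\in V^*$ vanishes on $\N|_C$. For some $i\geq2$ it is non--zero on $\N|_{X_i}$ and zero on $\N|_{X_{i-1}}$. It then gives a non--zero map $\N|_{X_i}\to\OO_{X_i}(-H)$, contrary to $\mu(\N)>-d$.
\end{proof}

The next lemma is a version of \cite[Proposition 2.2]{BMR} for families; compare also \cite{FM}.

\begin{lemma}\label{involution}
Assume $H^1(\OO_X)=0$. The globally generated vector bundles $\F$ with
$$H^1(\F)=H^0(\F^*)=H^1(\F^*)=H^1(M_\F^*)=0$$
form an open substack $\mathcal{U}$ of the stack of vector bundles, and $\F\mapsto M_\F^*$ is an involution of $\mathcal{U}$. In particular $\Phi$ is an open immersion on $\mathcal{U}$.
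\end{lemma}

\begin{proof}
In a family of bundles with $H^1=0$, the direct image is locally free and commutes with base change. Hence global generation is an open condition and the $M_\F$ form a family. The other conditions are open by semicontinuity.

For $\F\in\mathcal U$, the dual of \eqref{def} gives $H^0(M_\F^*)=H^0(\F)^*$, so it is the evaluation sequence of $M_\F^*$. Since $H^0(M_\F)=H^1(M_\F)=0$, we get $M_\F^*\in\mathcal U$. Applying the construction twice returns $\F$, and by base change this also holds in families.
\end{proof}

\begin{lemma}\label{koszul}
Assume that the coordinate ring $R$ of $X$ is Cohen--Macaulay and Koszul, and let $\E$ be Ulrich. Then $\F=\Phi^j(\E)$ exists for all $j\geq0$, and its formation commutes with restriction to smooth linear sections of positive dimension. Moreover $H^i(\F(mH))=0$ for $0<i<n$ and all $m$, and $H^0(\F)\otimes H^0(H)\to H^0(\F(H))$ is surjective.
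\end{lemma}

\begin{proof}
By \cite[Theorem 3.20]{BMR}, the $R$--module $\bigoplus_mH^0(\E(mH))$ has a linear minimal free resolution. Its $j$--th syzygy module is thus generated in degree $j$. This module is maximal Cohen--Macaulay, so it is the full module of sections of its sheaf. By induction that sheaf is $\Phi^j(\E)(-jH)$. Finally, the resolution stays exact modulo a linear non--zero--divisor.
\end{proof}

\section{Stability for iterated syzygy bundles of Ulrich bundles}\label{s3}

\subsection{A criterion on curves}
For a non--zero vector bundle $\G$ on a smooth curve $C$ of genus $g$, we put
$$u(\G)=(r,k,e):=(\rk\G,\ h^0(\G)-\rk\G,\ \deg\G),\qquad \beta(\G):=k/e\quad\text{if }e>0.$$
A semistable bundle with $k>0$ has $e>0$. If $\G$ is globally generated and $e>0$, then $\mu(M_\G)=-1/\beta(\G)$.

\begin{definition}
Let $\F$ be semistable with $h^0(\F)>\rk\F$. A stable bundle $\G$ of positive degree {\it dominates} $\F$ if $\mu(\G)\leq\mu(\F)$ and $\beta(\G)\geq\beta(\F)$. Equivalently,
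\begin{equation}\label{dom}
u(\G)=t\,u(\F)+c_0(1,0,0)+c_1(0,1,0)\quad\text{with } t>0,\ c_0,c_1\geq0.
\end{equation}
We call $\F$ {\it extremal} if $c_0=c_1=0$ for every $\G$ that dominates it.
\end{definition}

\begin{lemma}\label{criterion}
Let $\F$ be a semistable bundle on $C$ with $h^0(\F)>\rk\F$.
\begin{itemize}
\item[(1)] If $\F$ is extremal, then $\F$ is globally generated and $M_\F$ is semistable. If moreover $0\neq\N\subsetneq M_\F$ is a subbundle of slope $\mu(M_\F)$, then $\Q\to\F$ is injective, $\mu(\Q)=\mu(\F)$ and $\rk\Q<\rk\F$.
\item[(2)] If no bundle of degree less than $\deg\F$ dominates $\F$, then $\F$ is stable and globally generated, and $M_\F$ is stable.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with an observation. Let $\B$ be a bundle with
\begin{equation}\label{star}
0<\mu^-(\B)\leq\mu^+(\B)\leq\mu(\F),\qquad\beta(\B)\geq\beta(\F).
\end{equation}
Refine its Harder--Narasimhan filtration to one with stable factors $\G_i$. As $h^0$ is subadditive, $\beta(\B)\deg\B\leq\sum\beta(\G_i)\deg\G_i$. So some $\G_i$ dominates $\F$.

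In case (2) it follows that $\deg\B\geq\deg\F$. Taking $\B=\F$ also shows that $\F$ is stable. In case (1) we have $\beta(\G_i)\leq\beta(\F)$ for all $i$, so equality holds for all $i$ and every $\G_i$ dominates $\F$. Thus in case (1), $\B$ is semistable of slope $\mu(\F)$ and $\beta(\B)=\beta(\F)$.

A globally generated bundle with no non--zero map to $\OO_C$ has $\mu^->0$. Write the subsheaf of $\F$ generated by its sections as $\OO_C^{\oplus a}\oplus\B$ with $\Hom(\B,\OO_C)=0$. Then $h^0(\B)-\rk\B\geq h^0(\F)-\rk\F>0$. If $\B\neq\F$, then $\deg\B<\deg\F$, so $\beta(\B)>\beta(\F)$. This contradicts the observation in both cases. Hence $\F$ is globally generated.

Now let $\N\subseteq M_\F$ be a subbundle of maximal slope. By \eqref{Q},
$$\beta(\Q)\geq\frac{\dim V-\rk\Q}{\deg\Q}=-\frac1{\mu(\N)}\geq-\frac1{\mu(M_\F)}=\beta(\F).$$
Together with Lemma \ref{butler}, this shows that $\Q$ satisfies \eqref{star}. If $\N\neq M_\F$, then also
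$$\deg\Q=-\mu(\N)\rk\N<-\mu(M_\F)\rk M_\F=\deg\F.$$
This is impossible in case (2), so $M_\F$ is stable there.

In case (1) we obtain $\beta(\Q)=\beta(\F)$, so $M_\F$ is semistable. Also $\Q$ is semistable of slope $\mu(\F)$. A non--zero kernel of $\Q\to\F$ would have slope $\mu(\F)>0$, which Lemma \ref{butler} (2) excludes. The last display gives $\rk\Q<\rk\F$.
\end{proof}

For large slopes the criterion recovers Butler's theorem.

\begin{proposition}\label{large}
Let $g\geq1$. Every semistable bundle of slope greater than $2g$ is extremal. If $\E$ is Ulrich for an embedding of $C$ of degree $d\geq2g+2$, then $\Phi^j(\E)$ exists and is extremal for all $j\geq0$.
\end{proposition}

\begin{proof}
Let $\F$ be semistable with $\mu(\F)>2g$. Then $\beta(\F)=1-g/\mu(\F)>1/2$. By Clifford's theorem \cite[Theorem 2.1]{BGN}, semistable bundles with slope in $(0,2g-2]$ have $\beta\leq1/2$. So a bundle $\G$ dominating $\F$ has slope greater than $2g-2$, and $\beta(\G)=1-g/\mu(\G)$. As $g\geq1$, this forces $\mu(\G)=\mu(\F)$ and $\beta(\G)=\beta(\F)$.

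If $d\geq2g+2$, then $\Phi(\F)$ is semistable of slope $d-1/\beta(\F)>2g$. The second assertion follows by induction, since $\mu(\E)>2g$.
\end{proof}

\subsection{Canonical curves}
In this subsection $C$ is a canonical curve cut out by quadrics. Thus $g\geq5$, and $C$ is not hyperelliptic, trigonal or a plane quintic. By \cite{GL}, such a curve has a line bundle $A$ of degree $g-1$ with $h^0(A)=2$ such that $A$ and $K_C\otimes A^{-1}$ are both globally generated.

Consider the involutions of $\mathbb{R}^3$ given by
$$\sigma(r,k,e)=(r,\ k-e+(g-1)r,\ (2g-2)r-e),\qquad\tau(r,k,e)=(k,r,e).$$
Riemann--Roch gives $u(\G^*\otimes K_C)=\sigma u(\G)$. If $\G$ is globally generated and $H^0(\G^*)=0$, then
\begin{equation}\label{span}
u(M_\G^*)=\tau u(\G)+c\,(0,1,0)\quad\text{for some }c\geq0.
\end{equation}
Both involutions preserve $\gamma:=2r+2k-e$. Put $\phi=\sigma\tau$. The first two coordinates of $\phi(r,k,e)$ are $k$ and $(g-3)k-r+\gamma$. So every $\phi$--orbit has the form
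\begin{equation}\label{orbit}
(x_i,\ x_{i+1},\ 2x_i+2x_{i+1}-\gamma),\qquad x_{i+1}+x_{i-1}=(g-3)x_i+\gamma.
\end{equation}

Let $w_i=\phi^i(1,0,0)$ for $i\in\mathbb Z$, and from now on let $x_i$ be the first coordinate of $w_i$. Then $\gamma(w_i)=2$ and
$$w_0=(1,0,0),\quad w_1=(0,1,0),\quad w_2=(1,g-1,2g-2),\quad\sigma w_i=w_{2-i},\quad\tau w_i=w_{1-i}.$$
In particular $x_{2-i}=x_i$. Since $g\geq5$, the recursion gives $0=x_1<x_2<x_3<\cdots$.

\begin{proposition}\label{clifford}
Let $\Sigma$ be the set of finite sums $\sum c_iw_i$ with all $c_i\geq0$ and at least two $c_i$ positive. No semistable bundle $\F$ has $u(\F)\in\Sigma$.
\end{proposition}

\begin{proof}
The set $\Sigma$ is preserved by $\sigma$, by $\tau$, by positive scaling, and by adding non--negative multiples of $w_0$ and $w_1$. Both $k$ and $\gamma$ are positive on it.

Suppose that there is a counterexample. Choose one, $\F$, of least degree, and among these of least rank. Write $u(\F)=(r,k,e)$. By \eqref{dom}, a bundle dominating $\F$ is again a counterexample. So Lemma \ref{criterion} (2) applies: $\F$ is stable and globally generated, and $M_\F$ is stable.

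Both $\F^*\otimes K_C$ and $M_\F^*$ are counterexamples too. Minimality therefore gives $\mu(\F)\leq g-1$ and $k\geq r$. Since $\gamma>0$, we have $e<2r+2k\leq4k$. Thus
\begin{equation}\label{four}
\mu(M_\F)>-4\geq-(g-1).
\end{equation}
In particular $\F\not\cong A$, so $\Hom(A,\F)=0$ by stability. The sequence $0\to\F\otimes A^{-1}\to\F^{\oplus2}\to\F\otimes A\to0$ then gives
$$h^0(\F\otimes A)\geq2h^0(\F)>e=\chi(\F\otimes A).$$
By Serre duality there is a non--zero map $\F\to A':=K_C\otimes A^{-1}$. Its image is a line bundle of positive degree generated by the image of $H^0(\F)$. As $h^0(A')=2$, the map $H^0(\F)\to H^0(A')$ is surjective.

The induced map $M_\F\to M_{A'}\cong A'^{-1}$ is non--zero. Otherwise the surjection $H^0(\F)\otimes\OO_C\to H^0(A')\otimes\OO_C$ would factor through $\F$. Since $M_\F$ is stable, we get $\mu(M_\F)\leq-(g-1)$, contradicting \eqref{four}.
\end{proof}

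An Ulrich bundle of rank $\rho$ on $C$ has vector $\rho f_0$, where $f_0=(1,2g-3,3g-3)$. Put $f_j=\phi^jf_0$ for $j\geq0$. As $\gamma(f_0)=g-1>0$, the recursion \eqref{orbit} shows that the first two coordinates of each $f_j$ are positive.

\begin{proposition}\label{ears}
For $j\geq0$, let $\Sigma_j$ be the set of finite sums $af_j+\sum_{i\leq j+1}c_iw_i$, where $a>0$ and the $c_i\geq0$ are not all zero. No semistable bundle $\F$ has $u(\F)\in\Sigma_j$.
\end{proposition}

\begin{proof}
We use induction on $j$. Suppose first that $u(\F)=af_0+w\in\Sigma_0$, with $w=\sum_{i\leq1}c_iw_i$. The linear form $k+gr-e$ computes $h^1$. It vanishes on $f_0$, and its value on $w_i$ is $x_{2-i}+x_{3-i}>0$. So $h^1(\F)>0$, and hence $\mu(\F)\leq2g-2$.

The form $(2g-2)r-e$ is thus non--negative on $u(\F)$, while it is negative on $f_0$. Its kernel is spanned by $w_1$ and $w_2$. Therefore, for some $t\in(0,1]$,
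$$af_0+tw=y_1w_1+y_2w_2.$$
The first coordinate shows that $y_2>0$. Now consider
$$\theta:=r\circ\phi^{-2}-r=(g-1)(g-3)r+(g-1)k-(g-2)e.$$
We have $\theta(f_0)=\theta(w_2)=0$, and $\theta(w_i)=x_{i-2}-x_i>0$ for $i\leq1$. Hence $y_1>0$. Then $u(\F)=y_1w_1+y_2w_2+(1-t)w$ lies in $\Sigma$, contrary to Proposition \ref{clifford}.

Assume the statement for $j$, and suppose that some semistable bundle has its vector in $\Sigma_{j+1}=\sigma\tau\Sigma_j$. Its Serre dual has its vector in $\tau\Sigma_j$, which consists of the sums $a\,\tau f_j+\sum_{i\geq-j}c_iw_i$ with the same conditions on the coefficients. On this set $k>0$. Both $\Sigma_j$ and $\tau\Sigma_j$ are preserved by positive scaling and by adding non--negative multiples of $w_0$ and $w_1$.

Choose a semistable $\F$ of least degree with $u(\F)\in\tau\Sigma_j$. By \eqref{dom} and Lemma \ref{criterion} (2), $\F$ is globally generated and $M_\F^*$ is stable. But $u(M_\F^*)\in\Sigma_j$ by \eqref{span}, a contradiction.
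\end{proof}

\begin{corollary}\label{canonical}
Let $\E$ be an Ulrich bundle of rank $\rho$ on $C$. For all $j\geq0$, the bundle $\Phi^j(\E)$ exists, is extremal, and has vector $\rho f_j$.
\end{corollary}

\begin{proof}
Suppose that $\F=\Phi^j(\E)$ exists and is semistable with vector $\rho f_j$, as it is for $j=0$. By \eqref{dom} and Proposition \ref{ears}, $\F$ is extremal. By Lemma \ref{criterion} (1), $\Phi(\F)$ exists and is semistable. By \eqref{span} its vector is $\rho f_{j+1}+cw_1$ with $c\geq0$. Proposition \ref{ears} forces $c=0$.
\end{proof}

\subsection{Varieties of arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\F_j=\Phi^j(\E)$. The hypotheses pass to smooth hyperplane sections, by adjunction and the Lefschetz theorem. For $n=1$, all $\F_j$ exist and are extremal, by Proposition \ref{large} and Corollary \ref{canonical}.

Let $n\geq2$. We show, by induction on $n$ and then on $j$, that $\F_j$ exists and that $\F_j|_Y\cong\Phi^j(\E|_Y)$ for every smooth $Y\in|H|$. Assume this for $j$. We have $H^0(\F_j(-H))=H^1(\F_j(-H))=0$. For $j=0$ this is part of the Ulrich condition. For $j\geq1$ it follows from \eqref{def} and $H^1(\OO_X)=0$. Hence
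\begin{equation}\label{res}
H^0(\F_j)\cong H^0(\F_j|_Y).
\end{equation}
The bundle $\F_j|_Y$ is globally generated by the induction on $n$, and every point of $X$ lies on a smooth $Y$. So $\F_j$ is globally generated, and \eqref{res} gives the claim for $j+1$.

In particular $\F_j$ restricts to an extremal bundle on a general curve section $C$. So $\F_j$ is slope--semistable of positive slope.

Suppose that $\F_j$ is slope--stable and $\F_{j+1}$ is not. Then $M_{\F_j}$ has a saturated subsheaf $\N\neq0$ of the same slope and smaller rank. Let $\Q$ be attached to $\N$. We have $\mu(\N)=\mu(\F_{j+1})-d>-d$. By \eqref{res} and Lemma \ref{butler} (3), $\Q|_C$ is the bundle attached to $\N|_C\subset M_{\F_j|_C}$; for $n=1$ there is nothing to check. By Lemma \ref{criterion} (1), $\Q|_C\to\F_j|_C$ is injective, $\mu(\Q)=\mu(\F_j)$ and $\rk\Q<\rk\F_j$. As $\Q$ is torsion--free, it injects into $\F_j$. This contradicts slope--stability. Hence all $\F_j$ are slope--stable if $\E$ is stable.

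If $\E$ is not stable, take an Ulrich subbundle $\E'$ of smaller rank. Then $\Phi^j(\E')\subset\Phi^j(\E)$ for all $j$. In both cases (A) and (B), the vector $u(\Phi^j(\E|_C))/\rk\E$ depends only on $d$, $g$ and $j$. So this subsheaf has the same slope and smaller rank.
\end{proof}

\begin{remark}
Both inequalities in (A) are sharp. On a rational normal curve of degree $d\geq3$, the Ulrich line bundle has syzygy bundle $\OO_{\PP^1}(-1)^{\oplus (d-1)}$, which is not stable.

Next let $C$ be hyperelliptic of genus $g\geq2$, with pencil $L$ of degree two, and let $d=2g+1$. For any Ulrich $\E$, the bundle $\F=\Sy_0(\E)$ is semistable of slope $2g-\frac12$. It is therefore globally generated, with $\mu(M_\F)<-2$. Riemann--Roch gives $L\subset\F$, so $L^{-1}=M_L$ destabilizes $M_\F=\Sy_1(\E)(-H)$.
\end{remark}

\subsection{Koszul varieties with unstable iterated syzygy bundles}
Let $W$ be a direct sum of ample line bundles on a product $B$ of projective spaces. Let $Y=\PP(W)$ be the bundle of quotients, with tautological class $H$. We omit pull--backs from the notation. The section ring of $H$ is normal and toric, hence Cohen--Macaulay. It is also Koszul (\cite[Section 3.5]{BK}; see also \cite{Pay}). Both properties pass to general linear sections, so Lemma \ref{koszul} applies to these.

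We will use two elementary facts about a globally generated bundle $\F$.
\begin{itemize}
\item[(a)] If $P\subset\F$ is an invertible subsheaf with $h^0(P)\geq2$, then the Koszul relation between two sections gives $P^{-1}(H)\subset\Phi(\F)$.
\item[(b)] If $G\subset\F$ is a globally generated invertible subsheaf, then $M_G\subset M_\F$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main3}]
(1) For $a,b\geq2$, take
$$B=\PP^1\times\PP^1,\qquad W=\OO(a,a)\oplus\OO(b,1)\oplus\OO(1,b).$$
Then $\det W=\OO(c,c)$ with $c=a+b+1$. The fourfold $Y$ has $K_Y=-3H+\OO(c-2,c-2)$ and
$$g=(a+b)^2,\qquad d=g+(a+1)^2+4b.$$
Since $H^0(K_Y+2H)=0$, the sheaf $\OO_Y$ is $2$--regular, and the same holds for linear sections.

The line bundle $\E=\OO(c-1,-1)\otimes\OO_Y(H)$ is Ulrich. Indeed, up to shift, the derived direct images of $\E(-iH)$ for $i=1,2,3,4$ are $\OO(c-1,-1)$, $0$, $0$ and $\OO(-1,-c-1)$. None of these has cohomology.

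Put $\F_j=\Phi^j(\E)$, $P=\OO(1,0)$ and $G=\OO(a-1,a)$. The first summand of $W$ gives inclusions $P\subset\E$ and $G\subset P^{-1}(H)$. Also $P\subset G$. By (a) and induction, $G\subset\F_j$ for all $j\geq1$. By (b), $M_G\subset M_{\F_j}$ for all $j\geq1$. Moreover
$$-\mu(M_G)=\frac{(2a-1)(a+b+1)}{a^2+a-1}.$$

On a curve section $C$ we have $H^1(\OO_C(H))=0$. The surjectivity in Lemma \ref{koszul} therefore gives $H^1(\F_j|_C)=0$. For $j\geq1$ we have $\mu(\F_j)<d$, so
$$-\mu(M_{\F_j})=\frac{\mu(\F_j)}{\mu(\F_j)-g}>\frac d{d-g}.$$
Fix an integer $q\geq1$, put $a=qb$, and let $b\to\infty$. Then
$$-\mu(M_G)\to2+\frac2q,\qquad\frac d{d-g}\to2+\frac2q+\frac1{q^2},\qquad\frac dg\to1+\frac{q^2}{(q+1)^2}.$$
Choose first $q$ and then $b$ large. Then $d>(2-\varepsilon)g$, and $M_G(H)$ destabilizes $\Sy_j(\E)=M_{\F_j}(H)$ for every $j\geq1$. General linear sections give the examples with $n<4$.

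(2) Let $q$ be large, $b=10q$ and $m=b+q+3$. Take $B=(\PP^m)^q$, with hyperplane classes $h_i$ and $h=\sum h_i$, and
$$W=\OO(2h)^{\oplus2}\oplus\bigoplus_{i=1}^q\OO(h+bh_i).$$
Then $\det W=\OO(-K_B)$, so $K_Y=-(q+2)H$, and $\dim Y=mq+q+1$. A general curve section $C$ is thus arithmetically Gorenstein, with $d+g-1=mqd/2$.

Let $G=\OO(2h)$ and $s=h^0(G)=\binom{m+2}2^q$. We have $h^0(\OO(h+bh_i))\leq(m+1)^q2^{m+b+1}$, which is at most $s/q$ for $q\gg0$. So $2s\leq h^0(Y,H)\leq3s$. Since $d\geq h^0(Y,H)-\dim Y$, we also have $mq/d\to0$ as $q\to\infty$. Each $H-bh_i$ is effective, so $\deg G\leq2qd/b=d/5$.

For $1\leq i\leq q+1$, the sheaf $G(-iH)$ has no direct images on $B$. For $i\geq q+2$ its only direct image lies in degree $q+1$ and is a sum of anti--ample line bundles. So for $i\geq1$, $G(-iH)$ has no cohomology below degree $\dim Y$. The Koszul complex of $C$ now gives $h^0(G|_C)\geq s$. Hence
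$$-\mu(M_{G|_C})\leq\frac d{5(s-1)}.$$

Let $\E$ be an Ulrich bundle of rank $\rho$ on $C$, and put $\F=\Phi(\E)$. The line bundle $P=G^{-1}(H)|_C$ has two independent sections, coming from the first two summands of $W$. Also $\chi(\E\otimes P^{-1})=\rho\deg G>0$, so $P\subset\E$. By (a) and (b), $M_{G|_C}\subset M_\F$.

On the other hand, $\deg\F=\rho d(d-1-mq/2)$ and $\rk M_\F\leq h^0(\E)h^0(\OO_C(H))\leq3\rho ds$. So for $q\gg0$,
$$-\mu(M_\F)\geq\frac{d-1-mq/2}{3s}>\frac d{5(s-1)}.$$
Thus $M_{G|_C}(H)$ destabilizes $\Sy_1(\E)$.
\end{proof}

\section{Consequences for moduli spaces}\label{s4}

\subsection{Moduli of sheaves on Del Pezzo surfaces}
In this subsection $X$ is a Del Pezzo surface of degree $d\geq3$ and $H=-K_X$. For a rational number $0<\mu\leq d$, let $\A_\mu$ be the category of torsion--free slope--semistable sheaves $\F$ of slope $\mu$ with $H^\bullet(\F(-H))=0$, together with the zero sheaf. By Serre duality, the vanishing is equivalent to $\Ext^\bullet(\F,\OO_X)=0$. Ulrich bundles belong to $\A_d$.

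\begin{lemma}\label{category}
Let $0<\mu\leq d$.
\begin{itemize}
\item[(1)] A torsion--free sheaf $\F$ of slope $\mu$ with $\chi(\F(-H))=0$ lies in $\A_\mu$ if and only if it is semistable. Thus $\A_\mu$ is abelian and closed under extensions, and its simple objects are its stable members.
\item[(2)] If $\mu<d$, then every member of $\A_\mu$ is locally free, and every stable member is slope--stable.
\end{itemize}
\end{lemma}

\begin{proof}
For sheaves $\G$ of slope $\mu$, the reduced Hilbert polynomials are ordered by $\chi(\G(-H))/\rk\G$. If such a $\G$ is slope--semistable, then $H^2(\G(-H))=\Hom(\G,\OO_X)^*=0$.

(1) Let $\F\in\A_\mu$, and let $\G\subset\F$ have slope $\mu$. Then $H^0(\G(-H))=0$, so $\chi(\G(-H))\leq0$. Hence $\F$ is semistable. Conversely, a semistable $\F$ cannot contain $\OO_X(H)$, because $d\geq\mu$ and $\chi(\OO_X)>0$. So $H^0$ and $H^2$ of $\F(-H)$ vanish, and then so does $H^1$.

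(2) If $\mu<d$, every slope--semistable $\G$ of slope $\mu$ has $\chi(\G(-H))\leq0$. For $\F\in\A_\mu$, apply this to $\F^{**}$ to get $\F=\F^{**}$. Apply it also to a proper saturated subsheaf $\G\subset\F$ of slope $\mu$ and to $\F/\G$. This gives $\chi(\G(-H))=0$, so a stable $\F$ has no such subsheaf.
\end{proof}

For $\mu>1$ write $\mu'=\mu/(\mu-1)$. This is a decreasing involution of the interval $[d',d]$.

For $x\in X$, the sheaf $I_x(H)$ lies in $\A_d$ and is globally generated. Its syzygy sheaf $M_x$ is a vector bundle of rank $d-1$ and degree $-d$. On a smooth $C\in|H|$ that misses $x$, it restricts to $M_{\OO_C(H)}$, which is semistable by Proposition \ref{large} and Lemma \ref{criterion}. Since rank and degree are coprime, $M_x^*$ is slope--stable of slope $d'$. From $\Ext^\bullet(I_x(H),\OO_X)=0$ we obtain
\begin{equation}\label{Mx}
H^0(M_x^*)=H^0(I_x(H))^*,\qquad H^1(M_x^*)=0.
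\end{equation}

\begin{lemma}\label{dualspan}
Let $d'\leq\mu\leq d$ and $\F\in\A_\mu$. Assume that $\Hom(\F,M_x^*)=0$ for all $x\in X$, which is automatic if $\mu>d'$. Then $\F$ is globally generated, $H^1(\F)=0$, $h^0(\F)=\deg\F$, the sheaf $M_\F$ is locally free, and $M_\F^*\in\A_{\mu'}$.
\end{lemma}

\begin{proof}
Tensor the sequence $0\to M_x\to\OO_X^{\oplus d}\to I_x(H)\to0$ with $\F(-H)$. It stays exact, because $\F\otimes M_x$ is torsion--free. The middle term has no cohomology, so
$$H^1(\F\otimes I_x)\cong H^2(\F\otimes M_x(-H))\cong\Hom(\F,M_x^*)^*=0.$$
The kernel of $\F\otimes I_x\to I_x\F$ is supported at $x$, so $H^1(I_x\F)=0$. Hence $\F$ is globally generated and $H^1(\F)=0$.

For a general elliptic curve $C\in|H|$ we have $H^i(\F)\cong H^i(\F|_C)$ for all $i$. Thus $h^0(\F)=\deg\F$ and $\mu(M_\F)=-\mu'$. The sheaf $M_\F$ is reflexive, hence locally free. By \eqref{def} it has no cohomology, so $H^\bullet(M_\F^*(-H))=0$.

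It remains to show that $M_\F$ is slope--semistable. If not, take $\N$, $V$ and $\Q$ as in Section \ref{s2}, so that $\mu(\N)>-\mu'\geq-d$. By Lemma \ref{butler} (3) and Serre duality on $C$, we have $H^1(\Q|_C)=0$. The composite $V\to H^0(\Q|_C)\to H^0(\F|_C)$ is injective, so $\dim V\leq\deg\Q$. By Lemma \ref{butler} (2),
$$-\frac1{\mu(\N)}=\frac{\dim V-\rk\Q}{\deg\Q}\leq1-\frac1{\mu(\Q)}\leq1-\frac1\mu=\frac1{\mu'}.$$
Hence $\mu(\N)\leq-\mu'$, a contradiction.
\end{proof}

\begin{proposition}\label{equivalence}
For $d'<\mu\leq d$, the functor $\Phi$ is an equivalence $\A_\mu\to\A_{d-\mu'}$. It induces an isomorphism of the corresponding moduli stacks.
\end{proposition}

\begin{proof}
Since $0<\mu'<d$, the members of $\A_{\mu'}$ and $\A_{d-\mu'}$ are locally free. By Serre duality, $\B\mapsto\B^*(H)$ is an anti--equivalence between these two categories, and it works in families. So it suffices to invert the functor $\F\mapsto M_\F^*$ from $\A_\mu$ to $\A_{\mu'}$ given by Lemma \ref{dualspan}.

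Let $\B\in\A_{\mu'}$. We claim that $H^1(\B)=0$, and that the dual of the evaluation map gives an exact sequence
\begin{equation}\label{inverse}
0\to\B^*\to H^0(\B)^*\otimes\OO_X\to\Psi(\B)\to0\quad\text{with }\Psi(\B)\in\A_\mu.
\end{equation}
Suppose first that $\B$ is stable, hence slope--stable. If it has a non--zero map to some $M_x^*$, then $\mu'=d'$ and $\B\cong M_x^*$. In that case the claim follows from \eqref{Mx}, with $\Psi(\B)=I_x(H)$. Otherwise it follows from Lemma \ref{dualspan}, with $\Psi(\B)=M_\B^*$. The vanishing of $H^1$ and the snake lemma show that the claim is preserved by extensions. It therefore holds for all $\B$.

As $H^\bullet(\B^*)=0$, the sequence \eqref{inverse} is the evaluation sequence of $\Psi(\B)$. So $M_{\Psi(\B)}^*\cong\B$. Conversely, for $\F\in\A_\mu$ the vanishing $\Ext^\bullet(\F,\OO_X)=0$ gives $H^0(M_\F^*)=H^0(\F)^*$. So $\Psi(M_\F^*)\cong\F$. These isomorphisms are natural.

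Finally consider flat families. Since $H^1(\F)=H^1(\B)=0$, the direct images are locally free and commute with base change. The kernel of a surjection of flat sheaves is flat, and so is the cokernel of a fibrewise injection. Thus both constructions apply to families and commute with base change. The natural maps above are isomorphisms because they are so on the fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mu_{-1}=d$ and $\mu_p=d-\mu_{p-1}'$. If $d\geq4$, induction gives $d'<2<\mu_p<d$ for all $p\geq0$. If $d=3$, then $\mu_0=3/2$. By Proposition \ref{equivalence}, $\Sy_p:\A_d\to\A_{\mu_p}$ is an equivalence and an isomorphism of stacks, for $p$ as in the statement.

At each step $h^0(\F)=\deg\F=-\deg M_\F$, so the Chern characters of $\F$ and $\Phi(\F)$ determine each other. By Lemma \ref{category} (1), the members of $\A_d$ of class $\bv$ are exactly the semistable sheaves of that class, and likewise for $\bv_p$. This gives the isomorphism of stacks in (1). The moduli spaces corepresent these stacks, so they are isomorphic too.

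An equivalence preserves simple objects, so (2) follows from Lemma \ref{category} (2). Part (3) follows from (1) and (2), once we know that a non--empty $\M_H(\bv_p)$ is smooth and irreducible. For $X=\PP^2$ this is in \cite{DLP}. Otherwise $X$ has a ruling whose fibre $F$ satisfies $H\cdot(K_X+F)=2-d<0$, and it is Walter's theorem \cite{Wal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Every semistable sheaf of class $\bv_p$ lies in $\A_{\mu_p}$, which gives the vanishing. For the rank two bundles in question, $\M_H(\bv)$ is rational by results of Costa and Mir\'o-Roig (see \cite{CM} and the proof of \cite[Theorem 1.3]{BMR}). Now apply Theorem \ref{main} (3).
\end{proof}

\begin{remark}\label{notonto}
Let $\E$ be a stable Ulrich bundle of rank two with $c_1(\E)^2=4d-4$, as in the one--dimensional cases of \cite[Theorem 1.3]{BMR}. The divisor $D=c_1(\E)-2H$ has $D\cdot H=0$ and $\chi(\OO_X(D))=-1$. So there is a non--split extension
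$$0\to\OO_X(H+D)\to\F\to\OO_X(H)\to0,$$
and $\F$ has class $\bv$. Its only saturated rank one subsheaf of slope $d$ is $\OO_X(H+D)$. Thus $\F$ is stable but not slope--stable. By Theorem \ref{main}, $\Sy_p(\F)$ is a point of $\M_H(\bv_p)$ outside the image of $\M_H(\bv)$.
\end{remark}

\subsection{Moduli of bundles on K3 surfaces and Fano varieties}

\begin{proof}[Proof of Corollary \ref{maincor2}]
A curve section of $X$ is either an elliptic normal curve of degree at least four or a canonical curve cut out by quadrics. Its coordinate ring is Cohen--Macaulay and Koszul, by \cite{But} in the first case and by \cite{Pol,PP} in the second. Hence so is the coordinate ring of $X$.

Let $\E$ be Ulrich and $\F=\Phi^j(\E)$. By Lemma \ref{koszul}, no twist of $\F$ or $M_\F$ has intermediate cohomology. As $K_X$ is a multiple of $H$, Serre duality gives $H^1(\F^*)=H^1(M_\F^*)=0$. Also $H^0(\F^*)=0$ by semistability. So $\F$ lies in the stack $\mathcal U$ of Lemma \ref{involution}.

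It follows that $\Sy_p$ is an open immersion of the stack of stable Ulrich bundles into the stack of vector bundles. By Theorem \ref{main2}, its image consists of slope--stable bundles. Stacks of stable bundles are $\mathbb G_m$--gerbes over their coarse moduli spaces, so the first assertion follows.

On a K3 surface, moduli spaces of stable sheaves are smooth. For a polarization that is general with respect to the Chern character, they are irreducible when non--empty (see \cite[Sections 1 and 4]{KLS}). Any two bundles that are slope--stable for $H$ remain so for a nearby general polarization. Hence $\M_H(\bv)$ and $\M_H(\bv_p)$ are irreducible. They share a non--empty open subset by the first assertion.
\end{proof}

Among arithmetically Gorenstein Koszul varieties of positive sectional genus, Theorem \ref{main2} settles those with $K_X=-iH$ and $i\geq n-2$. The example in Theorem \ref{main3} (2) is very far from this range. We do not know the answer in the next case, which includes Calabi--Yau threefolds.

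\begin{question}
Let $X$ be arithmetically Gorenstein and Koszul with $K_X=-(n-3)H$. Is $\Sy_p(\E)$ slope--stable for every stable Ulrich bundle $\E$ and every $p\geq1$?
\end{question}

\end{document}
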